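\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pn}{\mathcal{P}(^nE)}
\newcommand{\Pw}{\mathcal{P}_w(^nE)}
\newcommand{\KE}{\mathcal{K}(E)}
\newcommand{\LE}{\mathcal{L}(E)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[$M$-ideals of polynomials: a short proof]{$M$-ideals of homogeneous
polynomials and property $(M)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a Banach space with a shrinking compact approximation of the
identity such that $\|\Id-2K_\alpha\|\to1$, and let $n$ be its critical
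degree. Dimant proved that $\Pw$, the space of $n$-homogeneous polynomials
that are weakly continuous on bounded sets, is an $M$-ideal in $\Pn$ exactly
when $E$ has the $n$-polynomial property $(M)$. We give a short proof that
uses only the Hahn--Banach and Banach--Alaoglu theorems. Once the property is
written as an additive inequality, its necessity can be read from the
definition of an $M$-ideal, and its sufficiency comes from averaging two of
the operators $\Id-2K_\alpha$. With the same tools we recover that, at the
critical degree, $\Pw$ is an $M$-ideal in $\Pn$ whenever $\KE$ is an
$M$-ideal in $\LE$.
\end{abstract}

\maketitle

\section*{Introduction}

The $M$-ideals of Alfsen and Effros \cite{AE} are the subspaces of a Banach
space whose annihilator is an $\ell_1$-summand of the dual. The standard
account of their theory is the monograph of Harmand, Werner and Werner
\cite{HWW}. A central example is the space $\KE$ of compact operators inside
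the space $\LE$ of bounded operators, for which the decisive notion is
Kalton's property $(M)$ \cite{K,KW}.

Dimant \cite{D} carried this theory over to the space $\Pn$ of continuous
$n$-homogeneous polynomials and its subspace $\Pw$ of those that are weakly
continuous on bounded sets. She showed that a proper $M$-ideal can occur in
only one degree, called critical. Her main theorem \cite[Theorem 3.9]{D}
states that in this degree, under an unconditional approximation hypothesis,
$\Pw$ is an $M$-ideal in $\Pn$ if and only if $E$ has a polynomial form of
property $(M)$. It follows that the $M$-ideal property passes from operators
to polynomials \cite[Corollary 3.11]{D}. For vector-valued polynomials and
for weaker ideal structures, see \cite{DL,DLP}.

The proof in \cite{D} is modelled on the one Kalton and Werner gave for
operators \cite{KW}. Necessity goes through the Aron--Berner extension and an
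approximation theorem derived from Werner's work on the ``basic inequality''
\cite{W}. Sufficiency goes through the characterization of $M$-ideals by the
3-ball property, a version of property $(M)$ for relatively compact nets, and
an estimate for $\|K_\beta+\Id-K_\alpha\|$ taken from
\cite[p.~300]{HWW}. Our purpose is to prove the theorem without any of these.

The starting point is that the polynomial property $(M)$ amounts to
$$
\|v\|^n+\limsup_\alpha|P(y_\alpha)|\le\limsup_\alpha\|v+y_\alpha\|^n
$$
for $\|P\|\le1$, $v\in E$ and bounded weakly null nets $\{y_\alpha\}_\alpha$.
Necessity is then the $\ell_1$-decomposition of a single functional, namely a
limit of evaluations at $v+y_\alpha$. For sufficiency, we use that the left
side does not see the sign of $v$. This lets us work with
$\Id-K_\alpha-K_\beta$, which is just the midpoint of $\Id-2K_\alpha$ and
$\Id-2K_\beta$. The resulting estimate produces the decomposition of the dual
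directly.

Several ingredients are borrowed. From \cite{D} we keep the polynomials
$Q\circ(\Id-K_\alpha)$, and from \cite{K,KW,D} the device of freezing one
index while the other runs. The projection in Proposition \ref{criterion} is
a variant of Johnson's \cite{J}. Dimant, Lassalle and Prieto \cite{DLP} used
Johnson's projection for polynomials, together with similar test polynomials,
to obtain $M(1,C)$-ideals. Deducing asymptotic inequalities from a
decomposition of the dual is familiar in the linear theory (see, for
instance, \cite{L,O}). Lemmas \ref{uniform} and \ref{kalton} are known
results, which we prove so that nothing has to be quoted.

\bigskip
We now fix the terminology.

\begin{definition}
Let $J$ be a closed subspace of a Banach space $X$, with annihilator
$J^\perp$. We call $J$ an {\bf $M$-ideal} in $X$ when there is a closed
subspace $J^\sharp\subset X^*$ with $X^*=J^\perp\oplus_1J^\sharp$.
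\end{definition}

The space $E$ is real or complex, $B_E$ is its closed unit ball, and all
polynomials are continuous and scalar valued. The norm of $\Pn$ is the
supremum on $B_E$. For $x\in E$, the evaluation $e_x(P)=P(x)$ satisfies
$\|e_x\|\le\|x\|^n$. The {\bf critical degree} $cd(E)$ is the least $k$ with
$\mathcal{P}_w(^kE)\ne\mathcal{P}(^kE)$, or $\infty$ if there is none. Thus
$n\le cd(E)$ means that every polynomial of degree less than $n$, homogeneous
or not, is weakly continuous on bounded sets. We do not relabel subnets.
Results of \cite{D} are numbered as in the arXiv version.

\bigskip
Section 1 contains one observation about $M$-ideals and one about
polynomials. In Section 2 we give a criterion for $\Pw$ to be an $M$-ideal,
and in Section 3 we prove the main theorem. Section 4, which is not needed for
that proof, treats the passage from operators to polynomials.

\section{General results}

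The following standard fact is all we need about $M$-ideals.

\begin{lemma}\label{sharp}
Let $J$ be an $M$-ideal in $X$. If $\chi\in X^*$ and
$\|\chi|_J\|=\|\chi\|$, then $\chi\in J^\sharp$.
\end{lemma}

\begin{proof}
Write $\chi=\psi+\chi'$ with $\psi\in J^\perp$ and $\chi'\in J^\sharp$. Then
$\|\chi\|=\|\chi'|_J\|\le\|\chi'\|=\|\chi\|-\|\psi\|$, so $\psi=0$.
\end{proof}

Our use of polynomials rests on the fact that the difference of two
translates of a nonconstant polynomial has smaller degree.

\begin{lemma}\label{degree}
Let $n\le cd(E)$ and $P\in\Pn$.
\begin{enumerate}
\item[(a)] If $v\in E$ and $\{y_\alpha\}_\alpha$ is bounded and weakly null,
then $P(v+y_\alpha)-P(y_\alpha)\to P(v)$.
\item[(b)] If $K\in\KE$, then $P-P\circ(\Id-K)\in\Pw$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The polynomial $y\mapsto P(v+y)-P(y)$ has degree less than $n$, so it is
weakly continuous on bounded sets.

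(b) Let $\{x_\alpha\}_\alpha$ be bounded and weakly convergent to $x$, and
put $u=Kx$. Then $Kx_\alpha\to u$ in norm. Since $P$ is uniformly continuous
on bounded sets and $y\mapsto P(y)-P(y-u)$ has degree less than $n$,
$$
P(x_\alpha)-P(x_\alpha-Kx_\alpha)=P(x_\alpha)-P(x_\alpha-u)+o(1)
\longrightarrow P(x)-P(x-Kx).\qedhere
$$
\end{proof}

\section{Compact approximations}

The first assertion below is due to Aron, Herv\'es and Valdivia \cite{AHV};
another easy proof is in \cite{GG}. The second is \cite[Lemma 2.1]{D}.

\begin{lemma}\label{uniform}
A polynomial $R$ that is weakly continuous on bounded sets is weakly
uniformly continuous on bounded sets. In particular, if
$\{K_\alpha\}_\alpha$ is a bounded net of operators with
$K_\alpha^*\gamma\to\gamma$ for all $\gamma\in E^*$, then
$R\circ K_\alpha\to R$ uniformly on $B_E$.
\end{lemma}

\begin{proof}
We use induction on the degree, constants being trivial. Let $B$ be a ball
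centred at $0$ and let $\eps>0$. Take an absolutely convex weak neighbourhood
$V$ of $0$ with $|R-R(0)|\le\eps$ on $2B\cap2V$. Cover $B$ by finitely many
sets $u_i+V$ with $u_i\in B$. The induction hypothesis applies to the
polynomials $R_i(x)=R(x)-R(x-u_i)$. So there is a weak neighbourhood
$W\subset V$ of $0$ such that $|R_i(x)-R_i(x')|\le\eps$ for all $i$ whenever
$x,x'\in B$ and $x-x'\in W$. Given such $x,x'$, choose $i$ with $x-u_i\in V$.
Both $x-u_i$ and $x'-u_i$ lie in $2B\cap2V$, hence $|R(x)-R(x')|\le3\eps$.

The second assertion follows because
$\sup_{x\in B_E}|\gamma(x-K_\alpha x)|=\|\gamma-K_\alpha^*\gamma\|\to0$ for
every $\gamma\in E^*$.
\end{proof}

The next proposition takes the place of the 3-ball property.

\begin{proposition}\label{criterion}
Let $n\le cd(E)$. Assume that some net $\{K_\alpha\}_\alpha\subset\KE$
satisfies
\begin{equation}\label{key}
\limsup_\alpha\,\sup_{x\in B_E}\big(|R(x)|+|Q(x-K_\alpha x)|\big)\le1
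\end{equation}
for all $R\in B_{\Pw}$ and $Q\in B_{\Pn}$. Then $\Pw$ is an $M$-ideal in
$\Pn$.
\end{proposition}

\begin{proof}
Write $J=\Pw$ and $Q_\alpha=Q\circ(\Id-K_\alpha)$. Let $\varphi\in\Pn^*$. For
suitable scalars $\theta,\theta_\alpha$ of modulus one,
$|\varphi(R)|+|\varphi(Q_\alpha)|=\varphi(\theta R+\theta_\alpha Q_\alpha)$.
Applying \eqref{key} and taking the supremum over $R$, we get
\begin{equation}\label{dual}
\|\varphi|_J\|+\limsup_\alpha|\varphi(Q_\alpha)|\le\|\varphi\|
\qquad\text{for all }Q\in B_{\Pn}.
\end{equation}
Now write $\varphi=\chi+\psi$, where $\chi$ is a norm-preserving extension of
$\varphi|_J$ and $\psi\in J^\perp$. Inequality \eqref{dual} for $\chi$ gives
$\chi(Q_\alpha)\to0$, and Lemma \ref{degree}(b) gives
$\psi(Q_\alpha)=\psi(Q)$. Therefore
$$
\psi(Q)=\lim_\alpha\varphi(Q_\alpha).
$$
So $\varphi\mapsto\psi$ is well defined and linear, and it is a projection
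onto $J^\perp$. Moreover, \eqref{dual} now says that
$\|\chi\|+\|\psi\|\le\|\varphi\|$, which forces equality. The kernel of this
projection is the required $J^\sharp$.
\end{proof}

\section{Polynomial property $(M)$}

We recall the notion introduced in \cite{D}.

\begin{definition}
The space $E$ has the {\bf $n$-polynomial property $(M)$} when
$$
\limsup_\alpha|\lambda+P(y_\alpha)|\le\limsup_\alpha\|v+y_\alpha\|^n
$$
for every $P\in B_{\Pn}$, every $v\in E$, every scalar $\lambda$ with
$|\lambda|\le\|v\|^n$ and every bounded weakly null net
$\{y_\alpha\}_\alpha$.
\end{definition}

It is equivalent to require, for the same $P$, $v$ and $\{y_\alpha\}_\alpha$,
that
\begin{equation}\label{M}
\|v\|^n+\limsup_\alpha|P(y_\alpha)|\le\limsup_\alpha\|v+y_\alpha\|^n.
\end{equation}
Indeed, \eqref{M} suffices by the triangle inequality. Conversely, pass to a
subnet along which $P(y_\alpha)$ tends to a scalar $c$ whose modulus is the
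original upper limit of $|P(y_\alpha)|$. Then choose $\lambda$ of modulus
$\|v\|^n$ with $|\lambda+c|=|\lambda|+|c|$.

\begin{proposition}\label{necessity}
Let $n\le cd(E)$ and let $\Pw$ be an $M$-ideal in $\Pn$. Then \eqref{M}
holds.
\end{proposition}

\begin{proof}
Pass to a subnet along which $|P(y_\alpha)|$ tends to its upper limit and
$e_{y_\alpha}$ has a weak$^*$ limit $\psi\in\Pn^*$. Then $\psi\in\Pw^\perp$,
and $e_{v+y_\alpha}\to e_v+\psi$ weak$^*$ by Lemma \ref{degree}(a). If
$\gamma\in B_{E^*}$ norms $v$, then $e_v$ attains its norm $\|v\|^n$ at
$\gamma^n\in B_{\Pw}$. So $e_v\in\Pw^\sharp$ by Lemma \ref{sharp}, and
$$
\|v\|^n+\lim_\alpha|P(y_\alpha)|\le\|e_v\|+\|\psi\|=\|e_v+\psi\|
\le\limsup_\alpha\|v+y_\alpha\|^n.\qedhere
$$
\end{proof}

We come to the main theorem. It contains \cite[Theorem 3.9]{D}, where it is
also assumed that $K_\alpha x\to x$ for all $x\in E$.

\begin{theorem}\label{main}
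Let $n\le cd(E)$, and assume that a net $\{K_\alpha\}_\alpha\subset\KE$
satisfies:
\begin{itemize}
\item $K_\alpha^*\gamma\to\gamma$ in norm for every $\gamma\in E^*$;
\item $\limsup_\alpha\|\Id-2K_\alpha\|\le1$.
\end{itemize}
Then the $n$-polynomial property $(M)$ is necessary and sufficient for $\Pw$
to be an $M$-ideal in $\Pn$.
\end{theorem}

\begin{proof}
Necessity is Proposition \ref{necessity}. For sufficiency we assume \eqref{M}
and check \eqref{key}. By passing to a tail we may take the net to be
bounded. Fix $R\in B_{\Pw}$, $Q\in B_{\Pn}$ and $\eps>0$, and call $L$ the
left side of \eqref{key}. By Lemma \ref{uniform}, some member $K$ of the net
satisfies
$$
\|R-R\circ K\|\le\eps\qquad\text{and}\qquad\|\Id-2K\|\le1+\eps.
$$
For each $\alpha$, choose $x_\alpha\in B_E$ at which the supremum in
\eqref{key} is attained up to $\eps$. The net
$y_\alpha=x_\alpha-K_\alpha x_\alpha$ is bounded, and it is weakly null
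because $|\gamma(y_\alpha)|\le\|\gamma-K_\alpha^*\gamma\|$. Pass to a subnet
along which the suprema tend to $L$ and $Kx_\alpha$ converges in norm, say to
$v$. Since $|R(x_\alpha)|\le\|Kx_\alpha\|^n+\eps$, inequality \eqref{M} for
the vector $-v$ gives
$$
L\le\|v\|^n+\limsup_\alpha|Q(y_\alpha)|+2\eps
\le\limsup_\alpha\|y_\alpha-v\|^n+2\eps.
$$
But
$$
y_\alpha-Kx_\alpha=\tfrac12(\Id-2K_\alpha)x_\alpha+\tfrac12(\Id-2K)x_\alpha,
$$
so $\limsup_\alpha\|y_\alpha-v\|\le1+\eps$. Hence $L\le(1+\eps)^n+2\eps$ for
every $\eps>0$, and Proposition \ref{criterion} finishes the proof.
\end{proof}

\section{From operators to polynomials}

\begin{definition}
Following Kalton \cite{K}, in the formulation for nets, we say that $E$ has
{\bf property $(M)$} when
$\limsup_\alpha\|u+y_\alpha\|\le\limsup_\alpha\|v+y_\alpha\|$ for all
$u,v\in E$ with $\|u\|\le\|v\|$ and all bounded weakly null nets
$\{y_\alpha\}_\alpha$.
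\end{definition}

The next statement is \cite[Proposition 3.10]{D}. With \eqref{M} at hand, the
real and complex cases can be treated together, whatever signs the polynomial
takes.

\begin{proposition}\label{transfer}
For $n\le cd(E)$, property $(M)$ implies the $n$-polynomial property $(M)$.
\end{proposition}

\begin{proof}
We verify \eqref{M}. Let $c=\limsup_\alpha|P(y_\alpha)|$. If $c=0$, then
\eqref{M} follows from the weak lower semicontinuity of the norm. Otherwise,
pass to a subnet and multiply $P$ by a scalar of modulus one so that
$P(y_\alpha)\to c>0$. Then $s=\sup_{B_E}\re P$ lies in $(0,1]$. For
$\|u\|\le\|v\|$, Lemma \ref{degree}(a) and property $(M)$ give
$$
\re P(u)+c=\lim_\alpha\re P(u+y_\alpha)
\le s\limsup_\alpha\|u+y_\alpha\|^n\le s\limsup_\alpha\|v+y_\alpha\|^n.
$$
The supremum of the left side over these $u$ is $s\|v\|^n+c$. Divide by $s$
and use $c\le c/s$.
\end{proof}

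We also need part of Kalton's characterization of $M$-ideals of compact
operators (\cite{K}; see \cite[Theorem VI.4.17]{HWW}). A reader who accepts
that result may skip the proof.

\begin{lemma}\label{kalton}
Let $\KE$ be an $M$-ideal in $\LE$. Then $E$ has property $(M)$ and admits a
net as in Theorem \ref{main}.
\end{lemma}

\begin{proof}
For $z\in E^{**}$ and $\gamma\in E^*$, put
$(z\otimes\gamma)(T)=z(T^*\gamma)$. This functional on $\LE$ has norm
$\|z\|\|\gamma\|$, and rank one operators suffice to compute it. So it lies
in $\KE^\sharp$ by Lemma \ref{sharp}.

Let $\|u\|\le\|v\|$, let $\{y_\alpha\}_\alpha$ be bounded and weakly null,
and let $\gamma_\alpha\in B_{E^*}$ norm $u+y_\alpha$. Pass to a subnet along
which $\|u+y_\alpha\|$ tends to its upper limit, and
$\gamma_\alpha\to\gamma$ and $y_\alpha\otimes\gamma_\alpha\to\psi$ weak$^*$.
Then $\psi\in\KE^\perp$ and
$(v+y_\alpha)\otimes\gamma_\alpha\to v\otimes\gamma+\psi$ weak$^*$. Property
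$(M)$ follows from
\begin{align*}
\lim_\alpha\|u+y_\alpha\|=\gamma(u)+\psi(\Id)&\le\|v\|\|\gamma\|+\|\psi\|\\
&=\|v\otimes\gamma+\psi\|\le\limsup_\alpha\|v+y_\alpha\|.
\end{align*}

To obtain the net it is enough, given $\gamma_1,\dots,\gamma_m\in E^*$ and
$\eps>0$, to find $K\in\KE$ with $\|\Id-2K\|<1+\eps$ and
$\|\gamma_i-K^*\gamma_i\|<\eps$ for all $i$. Suppose there is none. In
$\LE\times(E^*)^m$, separate the affine set of the points
$(\Id-2K,(\gamma_i-K^*\gamma_i)_i)$ from the product of the open balls about
$0$ of radii $1+\eps,\eps,\dots,\eps$. We get $\varphi\in\LE^*$ and
$z_1,\dots,z_m\in E^{**}$, not all zero, such that
$\chi=\sum_iz_i\otimes\gamma_i\in\KE^\sharp$ satisfies
$$
\re\big(\varphi(\Id-2K)+\chi(\Id-K)\big)
\ge(1+\eps)\|\varphi\|+\eps\sum_i\|z_i\|>\|\varphi\|
$$
for all $K\in\KE$. As the left side is bounded below, the functional
$\psi=\varphi+\chi/2$ vanishes on $\KE$. Taking $K=0$ gives the contradiction
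$$
\|\varphi\|<\re(\psi+\chi/2)(\Id)\le\|\psi\|+\|\chi/2\|
=\|\psi-\chi/2\|=\|\varphi\|.\qedhere
$$
\end{proof}

Lemma \ref{kalton}, Proposition \ref{transfer} and Theorem \ref{main}
together give \cite[Corollary 3.11]{D}.

\begin{corollary}\label{cor}
Let $\KE$ be an $M$-ideal in $\LE$. Then $\Pw$ is an $M$-ideal in $\Pn$ for
every $n\le cd(E)$.
\end{corollary}

\begin{remark}\rm
The degree hypothesis is also stated in \cite{D} in another form: every
$P\in\Pn$ that is weakly continuous on bounded sets at $0$ belongs to $\Pw$.
As observed there, this implies $n\le cd(E)$, so Corollary \ref{cor} covers
that formulation too. Indeed, suppose that $k=cd(E)<n$. By Lemma
\ref{degree}(a) in degree $k$, some $Q\in\mathcal{P}(^kE)$ fails to be weakly
continuous on bounded sets at every point. For a nonzero $\gamma\in E^*$, the
polynomial $\gamma^{n-k}Q$ is then weakly continuous on bounded sets at $0$,
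but at no point outside $\ker\gamma$.
\end{remark}

\end{document}
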